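\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\begin{document}
\title{A short proof of the periodic tiling theorem for $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short combinatorial proof of Bhattacharya's theorem that a
finite translational tile of $\Z^2$ has a periodic tiling. It uses
no ergodic theory, averaging or equidistribution.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-empty finite subset of $\Z^d$. A set $C\subset\Z^d$
is a {\it tiling\/} by $F$ if the {\it tiles\/} $F+c$, $c\in C$,
partition $\Z^d$. In that case we write $F\oplus C=\Z^d$. We call $C$
{\it periodic\/} if the translations preserving it form a subgroup of
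finite index.

The periodic tiling conjecture (see \cite{LW}) predicted that every
$F$ with a tiling has a periodic one. For $d=1$ this follows from the
pigeonhole principle \cite{N}. It is false for large $d$ \cite{GT2},
and a counterexample with $d=3$ has been announced \cite{O}. The
planar case was settled by Bhattacharya \cite{B}.

\medskip
\begin{theorem}[Bhattacharya]\label{main}
If a finite set $F\subset\Z^2$ has a tiling, then it has a periodic
tiling.
\end{theorem}

\medskip
Following Wang \cite{W}, one can search in parallel for a periodic
tiling and for a square that cannot be covered by disjoint translates
of $F$. By Theorem \ref{main} and compactness, exactly one of the two
searches succeeds.

\medskip
\begin{cor}
There is an algorithm that decides whether a finite subset of $\Z^2$
has a tiling.
\end{cor}

\medskip
The proof in \cite{B} uses invariant measures, the spectral theorem
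and equidistribution on tori. The simplest earlier proof that we know
is that of Greenfeld and Tao \cite{GT1}. They average over dilates of
$F$ to write $1_C$ as a sum of real-valued functions, each with a
period. They show that these functions are piecewise polynomial modulo
$1$, and they apply Weyl's equidistribution theorem. It follows that
$C$ is {\it weakly periodic}, that is, a finite disjoint union of sets
each having a non-zero period. A further argument turns a weakly
periodic tiling into a periodic one. The generalizations of Theorem
\ref{main} in \cite{GT3} and \cite{TZ} also rest on this decomposition
and on Weyl's theorem.

The proof given here needs neither the decomposition, nor polynomials
modulo $1$, nor equidistribution, nor weak periodicity. We fix a
finite index subgroup $\Lambda$ depending only on $F$, and show that
{\it a tiling containing as many cosets of $\Lambda$ as possible is
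periodic}. The reason is the following exchange property.

\medskip
\begin{theorem}\label{exch}
Let $F\subset\Z^2$ be finite and non-empty, and let $h\in\Z^2$ be
non-zero. There is a finite index subgroup $\Lambda_h\subset\Z^2$ such
that the following holds for every subgroup
$\Lambda\subset\Lambda_h$. If a tiling $C$ contains a progression
$a+\Z h$, then some tiling contains $a+\Lambda$ together with every
coset of $\Lambda$ that is contained in $C$.
\end{theorem}

\medskip
Three of our steps are known, and we include their short proofs.
Proposition \ref{half} is the compactness argument of Boyle and Lind
\cite{BL}. Proposition \ref{edge} is Newman's pigeonhole argument
\cite{N} applied on the boundary of a half-plane; reasoning of this
kind is standard in work on Nivat's conjecture (\cite{CK},
\cite{KM}). Proposition \ref{dil} is the dilation lemma, due to
Tijdeman \cite{T} for $d=1$; see \cite{S}, \cite{KS}, \cite{B} and
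\cite{GT1} for higher dimensions. Moreover, the crossing of
progressions in different directions is exploited in \cite{B} and
\cite{GT1}. Our line-by-line exchange is close to the slicing
argument of \cite[Section 5]{GT1} and \cite[Section 3]{DGGM}, which is
used there once weak periodicity is known. What appears to be new is
that a single progression suffices for the exchange, and that an
extremal choice of tiling then finishes the proof. We do not recover
the additional results of \cite{GT1}, such as the weak periodicity of
every tiling or the bound on the period.

In section 2 we deduce Theorem \ref{main} from Theorem \ref{exch}. In
section 3 we prove the dilation lemma and restate it as a rule about a
colouring of $\Z^2$. Theorem \ref{exch} is derived from this rule in
section 4.

\section{Dynamical reduction}

From now on $F\subset\Z^2$ is a fixed non-empty finite set, and
$n\ge1$ is an integer with $n\ge\operatorname{diam}(F)$. Norms and
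diameters are Euclidean. We identify subsets of $\Z^2$ with points of
the compact metrizable space $\{0,1\}^{\Z^2}$. A set $C$ is a tiling
exactly when
\begin{equation}\label{tile}
\sum_{f\in F}1_C(x-f)=1\qquad\mbox{for all }x\in\Z^2 .
\end{equation}
Hence the tilings form a closed, translation invariant set.

We say that an ordered pair $(C,C')$ of subsets of $\Z^2$ {\it splits
at\/} $z$ if $z\in C\setminus C'$ and, for some unit vector
$u\in\R^2$, the two sets agree on the open half-plane
$\{z+y:\langle y,u\rangle<0\}$.

\begin{prop}\label{half}
Let $X\subset\{0,1\}^{\Z^2}$ be closed and invariant under a finite
index subgroup $\Lambda$. If $X$ is infinite, then some pair of
elements of $X$ splits at some point.
\end{prop}

{\bf Proof.} For each $k\ge1$ there are distinct $C_k,C_k'\in X$ that
agree on the ball of radius $k$ about the origin. Let $z_k$ be a point
of least norm at which they differ, so that $\|z_k\|>k$. We name the
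two sets so that $z_k\in C_k\setminus C_k'$. After passing to a
subsequence, all $z_k$ lie in one coset $z+\Lambda$, the vectors
$z_k/\|z_k\|$ converge to a unit vector $u$, and the translates
$C_k+z-z_k$ and $C_k'+z-z_k$ converge to sets $C,C'\in X$. Then
$z\in C\setminus C'$. If $y\in\Z^2$ and $\langle y,u\rangle<0$, then
$$\|z_k+y\|^2-\|z_k\|^2=2\langle y,z_k\rangle+\|y\|^2<0$$
for large $k$. For these $k$ the sets $C_k$ and $C_k'$ agree at
$z_k+y$. Hence $C$ and $C'$ agree at $z+y$. $\Box$

\medskip
\begin{prop}\label{edge}
If a pair of tilings $(C,C')$ splits at $z$, then $z+\Z h\subset C$
for some $h\in\Z^2$ with $0<\|h\|\le n3^n$.
\end{prop}

{\bf Proof.} Let $u$ be as in the definition, and put
$\phi(y)=1_C(z+y)-1_{C'}(z+y)$. Then $\phi(0)=1$, and $\phi(y)=0$
whenever $\langle y,u\rangle<0$. Let $F_0$ be the set of points of $F$
at which $\langle\,\cdot\,,u\rangle$ is least, and pick $f_0\in F_0$.
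For $y\in\Z^2\cap u^\perp$ we subtract the equations \eqref{tile} for
$C$ and $C'$ at the point $z+y+f_0$. The terms with $f\notin F_0$
vanish, and we are left with
$$\sum_{f\in F_0}\phi(y+f_0-f)=0 .$$
Taking $y=0$ shows that $F_0$ has at least two points. Therefore
$\Z^2\cap u^\perp=\Z v$ for some $v$ with $1\le\|v\|\le n$, and the
sequence $s_k=\phi(kv)$ satisfies
$$\sum_{j\in J}s_{k+j}=0\quad\mbox{for all }k\in\Z,\qquad
\mbox{where }J=\{j\in\Z:f_0-jv\in F_0\}.$$
Since $1\le\max J-\min J\le n$, a solution of this recurrence is
determined, in both directions, by any $n$ consecutive terms. So at
most $3^n$ solutions take values in $\{-1,0,1\}$. All shifts of
$(s_k)$ are among them, so $(s_k)$ has a period $t$ with
$1\le t\le 3^n$. As $s_0=1$, we can take $h=tv$. $\Box$

\bigskip
{\bf Proof of Theorem \ref{main}, assuming Theorem \ref{exch}.} Let
$\Lambda$ be the intersection of the finitely many groups $\Lambda_h$
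with $0<\|h\|\le n3^n$. It has finite index in $\Z^2$. Choose a tiling
$C_0$ that contains the largest possible number of cosets of
$\Lambda$, and let $S$ be the (possibly empty) union of these cosets.
The set $X$ of all tilings containing $S$ is closed and
$\Lambda$-invariant.

Suppose $X$ is infinite. By Proposition \ref{half}, some pair $(C,C')$
of elements of $X$ splits at a point $z$. Since $S\subset C'$ we have
$z\notin S$. By Proposition \ref{edge}, $C$ contains a progression
$z+\Z h$ with $0<\|h\|\le n3^n$. Theorem \ref{exch} now gives a tiling
containing both $S$ and $z+\Lambda$, contrary to the choice of $C_0$.

Thus $X$ is finite. In particular the $\Lambda$-orbit of $C_0$ is
finite, so $C_0$ is periodic. $\Box$

\section{Dilations and colours}

We put $q=|F|!$, and write $rF=\{rf:f\in F\}$ for an integer $r\ge1$.

\begin{prop}\label{dil}
If $F\oplus C=\Z^2$ and $r\ge1$ is coprime to $q$, then
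$rF\oplus C=\Z^2$.
\end{prop}

{\bf Proof.} Dilation does not change $|F|$, so by induction on the
number of prime factors we may assume that $r$ is a prime $p>|F|$. Let
$T_f$ be the operator $(T_f\psi)(x)=\psi(x-f)$ on integer-valued
functions, and let $T=\sum_{f\in F}T_f$. Equation \eqref{tile} says
that $T1_C=1$. Since the operators $T_f$ commute, the multinomial
theorem and Fermat's little theorem give
$$\sum_{f\in F}T_{pf}1_C\equiv T^p1_C=|F|^{p-1}\equiv1\pmod p .$$
The left side takes values in $\{0,\ldots,|F|\}$ and $|F|<p$. Hence it
is identically $1$. $\Box$

\medskip
Given a tiling $C$, we define the {\it colour\/} of a point
$x\in\Z^2$ to be the unique $f\in F$ with $x-f\in C$. It records the
position of $x$ within its tile.

\begin{lemma}\label{rule}
If $x$ and $y$ have distinct colours $f$ and $g$, then $x-y$ is not an
integer multiple of $q(f-g)$.
\end{lemma}

{\bf Proof.} Suppose $x-y=kq(f-g)$, and put $r=1-kq$. As $|F|\ge2$,
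the integer $r$ is non-zero and coprime to $q$. The points $b=x-f$ and
$c=y-g$ lie in $C$, and they satisfy
$$b+rf=c+rg,\qquad\mbox{equivalently}\qquad b-rg=c-rf .$$
Depending on the sign of $r$, one of these equations gives two
different representations of a point as an element of $C$ plus an
element of $|r|F$. This contradicts Proposition \ref{dil}. $\Box$

\section{Proof of the main theorem}

It remains to prove Theorem \ref{exch}. Let $W=\Z^2\cap\R h$. If a
tiling contains $a+\Z h$, then it contains $a+\Z mh$ for every
$m\ge1$. So we may replace $h$ by a positive multiple, depending only
on $F$ and $h$, and assume that for all $f,g\in F$,
\begin{equation}\label{par}
h\in\Z q(f-g)\qquad\mbox{if }\ 0\ne f-g\in W .
\end{equation}
For every $w\in\Z^2\setminus W$, the group $\Z h+\Z w$ has finite
index in $\Z^2$ and meets $W$ in $\Z h$. By intersecting finitely many
such groups (at least one), we obtain a finite index subgroup
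$\Lambda_h$ such that $\Lambda_h\cap W=\Z h$ and, for all $f,g\in F$,
\begin{equation}\label{cross}
\Lambda_h\subset\Z h+\Z q(f-g)\qquad\mbox{if }\ f-g\notin W .
\end{equation}
We fix a subgroup $\Lambda\subset\Lambda_h$ and a tiling $C$
containing $a+\Z h$, and we colour $\Z^2$ using $C$. A coset of $\Z h$
will be called a {\it string}.

\begin{lemma}\label{string}
If a string $K$ has constant colour $f$ and $\lambda\in\Lambda$, then
$K+\lambda$ has constant colour, and this colour lies in $f+W$.
\end{lemma}

{\bf Proof.} Let $y\in K+\lambda$ have colour $g$. If $f-g\notin W$,
then by \eqref{cross} there is a point $x\in K$ with
$x-y\in\Z q(f-g)$, which Lemma \ref{rule} forbids. So all colours on
$K+\lambda$ lie in $f+W$. If two points of $K+\lambda$ had distinct
colours $g$ and $g'$, then by \eqref{par} their difference would lie
in $\Z h\subset\Z q(g-g')$. Lemma \ref{rule} forbids this too. $\Box$

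\medskip
{\bf Proof of Theorem \ref{exch}.} For $\lambda\in\Lambda$ let
$P_\lambda$ be the union of all strings contained in
$C\cap(a+\lambda+W)$. Thus $a\in P_0$. We claim that
\begin{equation}\label{same}
F+P_\lambda=F+(P_0+\lambda)\qquad\mbox{for all }\lambda\in\Lambda .
\end{equation}
Let $\mu,\nu\in\Lambda$, let $K\subset P_\mu$ be a string, and let
$f\in F$. The string $K+f$ has constant colour $f$. By Lemma
\ref{string}, $K+f+\nu$ has a constant colour $g\in f+W$. Hence the
string $K+f+\nu-g$ lies in $C$ and on the line $a+\mu+\nu+W$, so it
lies in $P_{\mu+\nu}$. This shows that
$F+P_\mu+\nu\subset F+P_{\mu+\nu}$. The cases $(\mu,\nu)=(0,\lambda)$
and $(\mu,\nu)=(\lambda,-\lambda)$ together give \eqref{same}.

Let $R\subset\Lambda$ be a set of representatives for
$\Lambda/(\Lambda\cap W)$. The sets $P_\lambda$ with $\lambda\in R$
lie on distinct parallel lines, so they are disjoint subsets of $C$.
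The tiles placed at the points of $P_0+\lambda$ are pairwise disjoint,
because $P_0\subset C$. By \eqref{same} they cover the same region as
the tiles placed at the points of $P_\lambda$. Exchanging $P_\lambda$
for $P_0+\lambda$, for all $\lambda\in R$ at once, therefore produces
a tiling
$$C^*=\Big(C\setminus\bigcup_{\lambda\in R}P_\lambda\Big)\cup(P_0+R).$$
Since $P_0$ is a union of strings and $\Lambda\cap W\subset\Z h$, we
have $P_0+R=P_0+\Lambda$. In particular $C^*$ contains $a+\Lambda$.

Finally, let $x$ be any point with $x+\Lambda\subset C$. We must show
that $x\in C^*$. This is clear unless $x\in P_\lambda$ for some
$\lambda\in R$. In that case \eqref{same} gives
$F+(x-\lambda)\subset F+P_0$. Now $x-\lambda\in C$ and $P_0\subset C$,
and distinct tiles of $C$ are disjoint. Hence $x-\lambda\in P_0$, and
so $x\in P_0+R\subset C^*$. This proves Theorem \ref{exch}, and with
it Theorem \ref{main}. $\Box$

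\end{document}
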